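# Hilbert squares of homotopy K3 surfaces and their birational models

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An irreducible symplectic manifold is a simply connected compact Kähler manifold whose holomorphic two-forms are the multiples of one nowhere degenerate form. Huybrechts proved that birational irreducible symplectic manifolds are deformation equivalent, first under hypotheses on the birational map [H1] and later in general [H2]. His first application concerned moduli spaces of stable sheaves on a K3 surface, which turn out to be deformations of Hilbert schemes.

The topology of a K3 surface does not force its two-form to be non-degenerate. Kodaira [Ko] constructed *homotopy K3 surfaces*. These are elliptic surfaces, homeomorphic to a K3 surface by Freedman's theorem, whose two-form vanishes along multiple fibres. They raise two questions.

1. Do Huybrechts' results hold, at least topologically, for Hilbert schemes and moduli spaces of sheaves on these surfaces?
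2. Does one of these spaces have the homotopy type of an irreducible symplectic manifold?

We settle both questions for the fourfolds attached to one series of Kodaira's surfaces. For odd $m\ge 3$, let $S$ be the projective homotopy K3 surface with one fibre of multiplicity $m$ described in 2.1.

**Theorem A.** *The fourfold $\mathrm{Hilb}^2(S)$ has exactly $m$ minimal models $X_0=\mathrm{Hilb}^2(S),X_1,\dots,X_{m-1}$. They are smooth and simply connected, and they have the Hodge numbers of the Hilbert square of a K3 surface. No two of them are homotopy equivalent, and none has the real cohomology ring of an irreducible symplectic manifold.*

So here the homotopy type determines the minimal model, whereas in the symplectic case all minimal models are diffeomorphic. The proof rests on a closed formula for the intersection form of each $X_j$ (Proposition 5.1).

**Theorem B.** *Every $X_j$ is a connected component of a moduli space of $\mu$-stable sheaves on a projective surface $Y$ homeomorphic to a K3 surface. For $j\ge1$ it is not homotopy equivalent to $\mathrm{Hilb}^2(Y)$.*

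These results fall short of the general problem behind question 2: must a Kähler manifold homeomorphic to an irreducible symplectic manifold of dimension at least four be symplectic? We exclude the most obvious candidates for a counterexample and do not decide the problem. The results mark a limit of the theorems of [H1] and are narrower in scope than they are.

The closest earlier work is that of Friedman [Fr] and Bridgeland [Br]. They showed that moduli spaces of sheaves on elliptic surfaces are birational to Hilbert schemes, and Friedman computed Donaldson polynomials in the presence of multiple fibres. The change of the cup product under a flop is classical; see [LLW] for a general formula. The dependence of the cohomology ring of a Hilbert scheme on the canonical class of the surface is due to Lehn [Le]. For Enriques surfaces, walls coming from half-fibres are studied in [NY]. What is added here is the whole chain of flops over a multiple fibre, together with its effect on the homotopy type.

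Sect. 3 constructs the flops by means of a $\mathbb C^*$-action. Sect. 4 shows that they give all minimal models, Sect. 5 compares cohomology rings, and Sect. 6 treats moduli of sheaves. A minimal model is a projective $\mathbb Q$-factorial terminal variety with nef canonical class.

## 2. Preparations

**2.1. The surface.** Take the elliptic K3 surface $y^2=x^3+g(t)$, where $g$ has degree twelve and simple roots. Its smooth fibres are all isomorphic to one elliptic curve $A$, and its singular fibres are cuspidal cubics. By Ogg–Shafarevich theory [CD, Ch. 5], it is the Jacobian of a projective elliptic surface $\pi:S\to\mathbb P^1$ with exactly one multiple fibre $\pi^{-1}(t_0)=mF$, where $F$ is smooth. All other fibres $F_t$ are smooth or cuspidal plane cubics.

A neighbourhood of $F$ is isomorphic to a neighbourhood of the central fibre of
$$T=(A\times\mathbb C)/\mu_m\longrightarrow\mathbb C,\qquad (z,t)\mapsto t^m .$$
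Here $\mu_m$ acts freely on $A$ by translations and on $\mathbb C$ by rotations. In particular $F=A/\mu_m$.

The surface $S$ is simply connected, $c_2(S)=24$, $K_S=(m-1)F$, and the class of $F$ is primitive [Ko]. As $m$ is odd, $H^2(S,\mathbb Z)$ is the K3 lattice. Hence $S$ is homeomorphic to a K3 surface.

**2.2. The Hilbert square.** Put $X=\mathrm{Hilb}^2(S)$. Let $f:X\to \mathrm{Sym}^2\mathbb P^1=\mathbb P^2$ be the map induced by $\pi$, and let $o=2t_0$. Then $X$ is simply connected and $mK_X=f^*\mathcal O(m-1)$. Moreover $H^2(X,\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta$, where $2\delta$ is the divisor of non-reduced subschemes.

We write classes as $D=\alpha-x\delta$ and put
$$u=\alpha\cdot F,\qquad q=\alpha^2-2x^2,\qquad \gamma_i=iu-2x\quad(i\in\mathbb Z).$$
Thus $u$, $x$ and $\gamma_i$ are linear forms on $H^2(X)$, and $q$ is a quadratic form of signature $(3,20)$.

The blow-up of $S\times S$ along the diagonal is a double cover of $X$, and $\delta$ pulls back to its exceptional divisor. Computing there gives
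$$\alpha^4=3(\alpha^2)^2,\quad \alpha^3\delta=0,\quad \alpha^2\delta^2=-2\alpha^2,\quad \alpha\delta^3=\alpha\cdot K_S,\quad \delta^4=12,$$
where the right-hand sides are intersection numbers on $S$. Therefore
$$\int_X D^4=3q^2-4(m-1)\,x^3u. \tag{1}$$

**Lemma 2.3.** *A rational divisor class $D$ with $0<2x<mu$ is ample on every fibre of $f$ other than $f^{-1}(o)$.*

*Proof:* Let $\Gamma$ be an integral curve in such a fibre. All fibres of $\pi$ are irreducible, so there is a number $e\ge0$ with $\alpha\cdot\Gamma=emu$ for all $\alpha$. We claim that $\delta\cdot\Gamma\le 2e$.

Over $t_1+t_2$ with $t_1\ne t_2$ we have $\delta\cdot\Gamma=0$. So let $\Gamma$ lie over $2t$ with $t\ne t_0$.

Suppose first that the general $\xi\in\Gamma$ is reduced. The universal subscheme over the normalization $\tilde\Gamma$ then maps to $F_t$ with degree $e$. Projection from a general point of the cubic $F_t$ gives a line bundle $L$ of degree two whose two sections separate the points of a given reduced $\xi\in\Gamma$. The determinant of $H^0(L)\otimes\mathcal O\to L^{[2]}$ is therefore a non-zero section of a line bundle of degree $2e-\delta\cdot\Gamma$ on $\tilde\Gamma$. This proves the claim in this case.

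Otherwise $\Gamma\subset\mathbb P(T_S)$ is given by a map $\nu:\tilde\Gamma\to F_t$ and a line subbundle $\Lambda\subset\nu^*T_S$. Then $e=2\deg\nu$ and $\delta\cdot\Gamma=\deg\Lambda$. On the normalization of $F_t$, the bundle $T_S$ is an extension of line bundles of degrees $0,0$ in the smooth case and $3,-3$ in the cuspidal case. Hence $\deg\Lambda\le3\deg\nu\le 2e$.

It follows that the numerical class of $D$ on these fibres depends only on $(u,x)$, and that it is nef for $0\le 2x\le mu$. If both inequalities are strict, $D$ remains nef there after subtracting a small ample class. ∎

**2.4. Flops.** Let $R\cong\mathbb P^1$ be a curve with normal bundle $\mathcal O(-1)^{\oplus2}$ in a smooth threefold. Its flop is obtained by blowing up $R$ and contracting the other ruling of the exceptional quadric to a curve $R^+$. Second cohomology is identified along the common open set.

If $D\cdot R=d$, then $D\cdot R^+=-d$. On the blow-up, the pull-back of $D$ from the flopped side equals its pull-back from the original side plus $d$ times the quadric. So if a curve $\Gamma$ meets $R$ transversally in one point, its strict transform has degree $D\cdot\Gamma+d$.

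**2.5. Weights.** Let $\mathbb C^*$ act on $\mathbb P^1$ with tangent weight $1$ at $0$. Denote by $L(a,b)$ the equivariant line bundle with weight $a$ at $0$ and weight $b$ at $\infty$. It has degree $a-b$. The weights of $H^0$ are the integers $w$ with $b\le w\le a$, and those of $H^1$ are the integers with $a<w<b$. Every equivariant vector bundle on $\mathbb P^1$ is a sum of such line bundles.

Let $R$ be an invariant compact nodal curve in a manifold with $\mathbb C^*$-action. The formal germ of the Douady space at $R$ is the zero locus of an equivariant map $H^0(N_R)\to H^1(N_R)$ without constant or linear terms. Restricting this map to a weight space gives the following criterion.

$(*)$ *If $H^0(N_R)$ has a weight $w>0$ and all weights of $H^1(N_R)$ are smaller than $2w$, then $R$ moves in a family of positive dimension.*

## 3. Elementary transformations over the multiple fibre

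The group $A\times\mathbb C^*$ acts on $T$, and hence on $\mathrm{Hilb}^2(T)$. Project a subscheme to $F$ and add its two points. Let $V_0$ be the fibre over $0$ of the resulting map $\mathrm{Hilb}^2(T)\to F$. Then
$$\mathrm{Hilb}^2(T)=(A\times V_0)/\Pi,$$
where $\Pi\subset A$ is the preimage of $F[2]$, a group of order $4m$.

The threefold $V_0$ is smooth and its canonical bundle is torsion. It carries an action of $\Pi\times\mathbb C^*$ and a proper equivariant map to $\mathrm{Sym}^2\mathbb C=\mathbb C^2$. We call the reduced fibre over the origin the central fibre.

**Definition 3.1.** The central fibre is a *star* if it is a union $C\cup\ell_1\cup\dots\cup\ell_4$ of invariant smooth rational curves such that:

i) $C$ is fixed pointwise and has normal weights $(1,1)$;

ii) each $\ell_a$ meets $C$ transversally in one point and has one further fixed point, at which the tangent weights of the threefold are $(-1,1,2)$;

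iii) the $\ell_a$ are pairwise disjoint.

The central fibre of $V_0$ is a star. Indeed, $C$ is the pencil $|2\cdot 0|$ on $F$, and the $\ell_a$ parametrize the subschemes supported at the four points of $F[2]$. The further fixed point of $\ell_a$ is given in local coordinates by the ideal $I=(z,t^2)$. The weights of $\mathrm{Hom}(I,\mathcal O/I)$ are $0,-1,1,2$, and the weight $0$ is the direction of $A$.

Since $\delta\cdot C=2$ and $\delta\cdot\ell_a=-1$, we have
$$D\cdot C=\gamma_1,\qquad D\cdot\ell_a=-\gamma_0/2 .$$

**Proposition 3.2.** *There are smooth threefolds $V_0,\dots,V_{m-1}$ over $\mathbb C^2$, with an action of $\Pi\times\mathbb C^*$, whose central fibres are stars. The threefold $V_{j+1}$ is the flop of $V_j$ in $C$ if $j$ is even, and in the four curves $\ell_a$ if $j$ is odd. On $V_j$ one has*
$$(D\cdot C,\ D\cdot\ell_a)=\begin{cases}(\gamma_{j+1},\,-\gamma_j/2)& j\text{ even},\\ (-\gamma_j,\ \gamma_{j+1}/2)& j\text{ odd}.\end{cases}$$

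*Proof:* We argue by induction on $j$, using the following observation.

*A connected nodal curve $R$ in the central fibre cannot move if $D\mapsto D\cdot R$ is a multiple of $\gamma_i$ for some $1\le i\le m-1$.*

Indeed, small deformations of $R$ are reduced and connected, and so lie in fibres over $\mathbb C^2$. The central fibre contains only finitely many reduced curves. If $R$ moved, one of its deformations would therefore give a curve in a fibre of $f$ other than $f^{-1}(o)$. A divisor class with $2x=iu>0$ would have degree zero on this curve, contradicting Lemma 2.3.

Now assume that $V_j$ has been constructed and that $j\le m-2$.

*The case $j$ even.* Both $H^0(N_C)$ and $H^1(N_C)$ are of pure weight one. By the observation and $(*)$, we have $H^0(N_C)=0$. As $\deg N_C=-2$, this gives $N_C=\mathcal O(-1)^{\oplus2}$, so $C$ can be flopped.

The exceptional quadric is fixed pointwise and has normal weight one. Hence the new curve $C^+$ satisfies i). The strict transforms of the $\ell_a$ meet the quadric transversally in four distinct points, so their images $\ell_a^+$ satisfy ii). By 2.4,
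$$D\cdot C^+=-\gamma_{j+1},\qquad D\cdot\ell_a^+=-\gamma_j/2+\gamma_{j+1}=\gamma_{j+2}/2 .$$

It remains to check iii). Suppose that $\ell_a^+$ and $\ell_b^+$ meet, necessarily at a point $p\in C^+$. They come from distinct points of the quadric, so their tangent directions differ, and $R=\ell_a^+\cup\ell_b^+$ is nodal. In equivariant coordinates at $p$ it is given by $z=y_1y_2=0$. Hence $N_R|_p$ has weights $0$ and $2$.

The restriction of $N_R$ to either component is therefore
$$L(0,1)\oplus L(2,2)\quad\text{or}\quad L(0,2)\oplus L(2,1).$$
In both cases $H^0$ contains the weight $2$, and $H^1$ has no weight other than $1$. Consider the exact sequence
$$0\to N_R\to N_R|_{\ell_a^+}\oplus N_R|_{\ell_b^+}\to N_R|_p\to0 .$$
It shows that $H^0(N_R)$ contains the weight $2$ and that all weights of $H^1(N_R)$ are at most $2$. By $(*)$, the curve $R$ moves. But $j+2\le m-1$, since $j$ is even and $m$ is odd. This contradicts the observation.

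*The case $j$ odd.* The normal weights of $\ell_a$ are $\{0,1\}$ at its point on $C$ and $\{1,2\}$ at the other fixed point. So $N_{\ell_a}$ is
$$L(0,1)\oplus L(1,2)\quad\text{or}\quad L(1,1)\oplus L(0,2).$$
In the second case $H^0$ and $H^1$ are both one-dimensional of weight one, so $\ell_a$ would move by $(*)$. Hence the first case holds, and $N_{\ell_a}=\mathcal O(-1)^{\oplus2}$. We flop the four disjoint curves.

The points of $\ell_a^+$ correspond to the subbundles $\mathcal O(-1)\subset N_{\ell_a}$. Its fixed points correspond to $L(0,1)$ and $L(1,2)$.

- At the first, the tangent weight of $\ell_a^+$ is $1$ and the normal weights are $0,1$.
- At the second, the tangent weight is $-1$ and the normal weights are $1,2$.

The strict transform of $C$ is fixed pointwise and passes through the first point. So the new central fibre is a star. The degrees are $-\gamma_{j+1}/2$ on $\ell_a^+$ and $-\gamma_j+2\gamma_{j+1}=\gamma_{j+2}$ on the transform of $C$.

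In both cases the centre of the flop is invariant, so $\Pi\times\mathbb C^*$ acts on $V_{j+1}$. ∎

Replace the part of $X$ lying over a neighbourhood of $o$ by the corresponding part of $(A\times V_j)/\Pi$. This gives a compact complex manifold $X_j$ with a map $f_j:X_j\to\mathbb P^2$. It differs from $X$ only in the two-dimensional fibre over $o$. We use this to identify its Picard group and its second cohomology with those of $X$.

For $v\in V_j$ near the central fibre, the degree of $D$ on $A\times\{v\}$ is independent of $v$. Take for $v$ a pair of points in different smooth fibres of $\pi$. Each point sweeps out a full fibre, so
$$\deg D|_{A\times\{v\}}=2mu. \tag{2}$$

## 4. The minimal models

**Proposition 4.1.** *A rational divisor class with $ju<2x<(j+1)u$ is $f_j$-ample. The $X_j$ are projective, and every minimal model of $X$ is isomorphic to one of them, compatibly with the birational maps to $X$.*

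*Proof:* The inequalities imply $u>0$. Away from $o$, the class is ample on the fibres by Lemma 2.3.

The reduced fibre over $o$ is finitely covered by the surfaces $A\times C$ and $A\times\ell_a$. By (2) and Proposition 3.2, the class has positive degree on both factors of each of these surfaces. So it is ample on this fibre too. Hence it is $f_j$-ample, and $X_j$ is projective. Since $mK_{X_j}=f_j^*\mathcal O(m-1)$, each $X_j$ is a minimal model.

Let $X'$ be any minimal model. It is isomorphic to $X$ in codimension one, and the two canonical divisors agree on a common resolution. In particular $X'$ also maps to $\mathbb P^2$. Let $D$ be a general ample class on $X'$.

On $X$, the class $D$ lies in the interior of the movable cone. It therefore has positive degree on every family of curves that covers a divisor. Apply this to the fibres of the Hilbert–Chow morphism and to the pencils of degree two on the smooth fibres $F_t$. We obtain $0<2x<mu$.

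As $D$ is general, it is $f_j$-ample for some $j$. Then $X'$ and $X_j$ are both the relative Proj of the section algebra of $D$ over $\mathbb P^2$. ∎

The $X_j$ are simply connected because $X$ is. The passage from $X_j$ to $X_{j+1}$ replaces a $\mathbb P^1$-bundle over a smooth, possibly disconnected curve by another $\mathbb P^1$-bundle over the same curve. By the blow-up formula, all $X_j$ have the same Hodge numbers. Those of $\mathrm{Hilb}^2(S)$ depend only on the Hodge numbers of $S$, which are those of a K3 surface.

## 5. The cohomology rings

Let $Q_j(D)=\int_{X_j}D^4$. Put $w_i=2$ for odd $i$ and $w_i=1$ for even $i$.

**Proposition 5.1.** *One has $Q_j=3q^2-R_j$, where*
$$R_j=u\Big(4(m-1)x^3+\sum_{i=1}^{j}w_i\,(iu-2x)^3\Big).$$

*Proof:* For $j=0$ this is (1). Consider the step from $X_{i-1}$ to $X_i$, and let $d$ be the degree of $D$ on a flopped curve of $V_{i-1}$. Let $Z$ be the exceptional divisor in the common blow-up, and let $D_-$ and $D_+$ be the two pull-backs of $D$. Then $D_+-D_-=dZ$, and so
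$$Q_i-Q_{i-1}=d\int_Z\big(D_-^3+D_-^2D_++D_-D_+^2+D_+^3\big).$$

The divisor $Z$ has an étale cover of degree $4m$ consisting of one copy of $A\times\mathbb P^1\times\mathbb P^1$ for each flopped curve. Let $\eta,h_1,h_2$ be the point classes of the three factors. By (2) and 2.4,
$$D_-=2mu\,\eta+d\,h_1,\qquad D_+=2mu\,\eta-d\,h_2 .$$
The integral over one copy is $-8mu\,d^2$. Hence each flopped curve contributes $-2ud^3$ to $Q_i-Q_{i-1}$.

For odd $i$ there is one curve, with $d=\gamma_i$. For even $i$ there are four, with $d=\gamma_i/2$. In both cases the total is $-w_i\,u\,\gamma_i^3$. ∎

Write $R_j=u^4p_j(s)$ with $s=2x/u$. Then
$$p_j(s)=a_js^3+3b_js^2-3c_js+\sum_{i\le j}w_ii^3,$$
where
$$a_j=\frac{m-1}2-\sum_{i\le j}w_i,\qquad b_j=\sum_{i\le j}w_i\,i,\qquad c_j=\sum_{i\le j}w_i\,i^2 .$$
The polynomial $p_j$ is not constant, because $a_0\ne0$ and $b_j>0$ for $j\ge1$. Thus $R_j$ is non-zero. It is divisible by $u$ and is not a multiple of $u^4$, so it is not a multiple of a power of a linear form.

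**Lemma 5.2.** *Let $q_1,q_2$ be complex quadratic forms on the same vector space, with $\operatorname{rk}q_1>4$. If $q_1^2-q_2^2$ is a polynomial in four linear forms, then $q_1=\pm q_2$.*

*Proof:* Otherwise $q_1-q_2$ and $q_1+q_2$ both divide a non-zero polynomial in these four forms. So they are themselves polynomials in them. Then so is $q_1$, contrary to the assumption on its rank. ∎

**Proposition 5.3.** *For $j\neq k$ there is no automorphism $\varphi$ of the group $H^2(X,\mathbb Z)$ with $Q_k\circ\varphi=\pm Q_j$.*

*Proof:* Suppose that $\varphi$ exists, with $j<k$. By Lemma 5.2, the form $q\circ\varphi$ is $q$ times a fourth root of unity. Since $q$ is real of signature $(3,20)$, it follows that $\varphi$ is an isometry, that the sign is $+$, and that $R_k\circ\varphi=R_j$.

The smallest space of linear forms in which $R_j$ or $R_k$ can be expressed is $\langle u,x\rangle$. Under $q$ it corresponds to the plane $\langle F,\delta\rangle$. So $\varphi$ preserves this plane and its radical $\mathbb RF$.

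Since $\varphi$ is an automorphism of a lattice, $\varphi(F)=\pm F$. Since it is an isometry, $\varphi(\delta)\equiv\pm\delta$ modulo $F$. Therefore
$$p_k(\pm s+\tau)=p_j(s)$$
for some constant $\tau$.

Such a substitution preserves the absolute value of the cubic coefficient and the discriminant of the derivative. As $a_j>a_k$, the first condition forces $a_j=-a_k=:a>0$, and so $2a=\sum_{j<i\le k}w_i$. The second condition reads $b_j^2+ac_j=b_k^2-ac_k$, that is,
$$(b_k-b_j)(b_k+b_j)=a\,(c_j+c_k). \tag{3}$$

The mean of $1,\dots,k$ with the weights $w_i$ exceeds $k/2$. For odd $k$ it equals $(k+1)/2$ by symmetry. For even $k$, the mean of $1,\dots,k-1$ is already $k/2$, and adding $k$ raises it. Discarding the smallest $j$ values can only increase the mean. Hence $b_k-b_j>ak$.

On the other hand, $c_j+c_k\le k(b_j+b_k)$. These two inequalities contradict (3). ∎

**Proof of Theorem A:** Proposition 5.3 shows that the $X_j$ are pairwise not homotopy equivalent, and in particular pairwise not isomorphic. By Sect. 4 they are all the minimal models, they are simply connected, and they have the stated Hodge numbers.

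On an irreducible symplectic fourfold, the quartic form $\int D^4$ is a multiple of the square of a quadratic form [Fu]. If $Q_j$ had this property, Lemma 5.2 would give $R_j=0$, which is false. ∎

## 6. Application to moduli spaces of sheaves

Let $\lambda$ be the least positive fibre degree of a divisor on $S$. It is divisible by $m$. Fix integers $a>0$ and $b>2a$, with $b$ coprime to $a\lambda$. We use the following known facts.

* The stable one-dimensional sheaves on $S$ which have rank $a$ and degree $b$ on a smooth fibre, together with their limits, have a fine moduli space $Y$. It is a relatively minimal elliptic surface, and the universal sheaf $\mathcal P$ defines an equivalence $\Phi:D^b(S)\to D^b(Y)$ [Br].
* The surface $Y$ has the same Euler number and the same fibre multiplicities as $S$ [BM]. It is therefore again a homotopy K3 surface, with canonical class $m-1$ times a primitive isotropic class.
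* Let $\mathfrak f$ be the fibre class of $Y$, and fix Chern classes with coprime rank and fibre degree. There is a polarization $H$ such that, for every $N\ge0$, $\mu$-stability and $\mu$-semistability with respect to $H+N\mathfrak f$ both mean stability on the general fibre. The moduli space is smooth and projective [Fr], [Br].
* On a moduli space of $\mu$-stable sheaves, the Donaldson class $\mu(H)$ of the polarization is nef [HL, §8.2]. It is the first Chern class of $\det R\Gamma(E\otimes\kappa)^{-1}$, where $\kappa\in K(Y)_{\mathbb Q}$ has rank zero, $c_1(\kappa)=H$ and $\chi(E\otimes\kappa)=0$.

Let $U\subset X$ be the open set of subschemes disjoint from $F$. Its complement is an irreducible divisor, on whose class both $u$ and $x$ vanish.

**Lemma 6.1.** *For $\xi\in U$, the transform $E_\xi=\Phi(I_\xi)$ is a vector bundle of rank $b$ which is stable on the general fibre.*

*Proof:* The derived tensor product $\mathcal P_y\otimes I_\xi$ is a sheaf supported on a curve, with Euler characteristic $b$. Its first cohomology is dual to $\mathrm{Hom}(I_\xi,\mathcal P_y^D)$. Here $\mathcal P_y^D=\mathcal Ext^1(\mathcal P_y,K_S)$ is stable with Euler characteristic $-b$.

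Consider the image of a non-zero map $I_\xi\to\mathcal P_y^D$. Over $t\ne t_0$ it is the ideal of $\xi\cap F_t$ in $F_t$, which has $\chi\ge-2>-b/a$. Over $t_0$ it is $\mathcal O_{kF}$ for some $k$, which has $\chi=0$. Both contradict stability. So the first cohomology vanishes for all $y$, and $E_\xi$ is locally free of rank $b$.

On a general fibre, $E_\xi$ is the Fourier–Mukai transform of the structure sheaf of an elliptic curve. It is thus simple, and hence stable with coprime rank and degree. ∎

Let $M$ be the component of the moduli space that contains the $E_\xi$. Since $\Phi$ is an equivalence, $M$ has dimension four and $\xi\mapsto E_\xi$ is an open embedding $U\subset M$.

**Proposition 6.2.** *One has $M\cong X_j$ with $j=\lfloor 2ma/b\rfloor$.*

*Proof:* The classes $\mu(H+N\mathfrak f)$ are nef for all $N\ge0$, so $\mu(\mathfrak f)$ is nef. Stability on the general fibre forces the trace-free parts of $\mathrm{Hom}(E,E)$ and $\mathrm{Ext}^2(E,E)$ to vanish. Grothendieck–Riemann–Roch then gives $K_M\equiv b\,\mu(K_Y)$; compare [HL, §8.3]. As $K_Y$ is a positive multiple of $\mathfrak f$, the manifold $M$ is a minimal model of $X$. By Proposition 4.1 it is one of the $X_j$.

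To find $j$ we compute $\mu(H)$. Let $h=H\cdot\mathfrak f$. By the projection formula,
$$R\Gamma(Y,E_\xi\otimes\kappa)=R\Gamma(S,I_\xi\otimes\kappa'),$$
where $\kappa'$ is the transform of $\kappa$ with kernel $\mathcal P$. On a general fibre of $\pi$, the class $\kappa'$ is numerically a sum of $h$ sheaves $\mathcal P_y$. So it has rank $ah$ and fibre degree $bh$.

On $U$ we therefore have $\mu(H)=c_1(\kappa')-ah\,\delta$. The divisor $X\setminus U$ does not affect $u$ or $x$, so $\mu(H)$ satisfies
$$x=ah,\qquad mu=bh .$$
This class is nef on $X_j$. Hence Proposition 3.2 gives $j\le 2ma/b\le j+1$. Finally, $2ma/b$ is not an integer, because $b>2$ is coprime to $ma$. ∎

**Proof of Theorem B:** Given $j$, choose a large prime $b$ and an integer $a$ with $j<2ma/b<j+1$. Then $b>2a$, the integer $b$ is coprime to $a\lambda$, and $M\cong X_j$.

All primitive isotropic vectors of the K3 lattice are equivalent. So, by the computation leading to (1), the quartic form of $\mathrm{Hilb}^2(Y)$ is isomorphic to $Q_0$. Proposition 5.3 now shows that $M$ and $\mathrm{Hilb}^2(Y)$ are not homotopy equivalent when $j\ge1$. ∎

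**Remarks 6.3.** *i)* Without multiple fibres, the condition $b>2a$ makes the moduli space isomorphic to the Hilbert square [Br]. Proposition 6.2 shows that for our surfaces the correct condition is $b>2ma$.

*ii)* There is an independent numerical check of Proposition 5.1, which is not used above. Summing the cubes gives $p_{m-1}(m)=(m^4-1)/8$. The limiting values $(a,b)=(1,2)$ correspond to sheaves of rank two, with $s=m$ and $u=2\,H\cdot F_Y$, where $F_Y$ is the reduced multiple fibre of $Y$. The correction term is then
$$R_{m-1}=2(m^4-1)(H\cdot F_Y)^4 .$$
This agrees with the degree four Donaldson polynomial computed in [Fr].

## References

[Br] T. Bridgeland, *Fourier–Mukai transforms for elliptic surfaces*, J. reine angew. Math. 498 (1998).

[BM] T. Bridgeland, A. Maciocia, *Complex surfaces with equivalent derived categories*, Math. Z. 236 (2001).

[CD] F. Cossec, I. Dolgachev, *Enriques Surfaces I*, Birkhäuser, 1989.

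[Fr] R. Friedman, *Vector bundles and SO(3)-invariants for elliptic surfaces*, J. Amer. Math. Soc. 8 (1995).

[Fu] A. Fujiki, *On the de Rham cohomology group of a compact Kähler symplectic manifold*, Adv. Stud. Pure Math. 10 (1987).

[H1] D. Huybrechts, *Birational symplectic manifolds and their deformations*, J. Differential Geom. 45 (1997).

[H2] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999); *The Kähler cone of a compact hyperkähler manifold*, Math. Ann. 326 (2003).

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[Ko] K. Kodaira, *On homotopy K3 surfaces*, in: Essays on Topology and Related Topics, Springer, 1970.

[Le] M. Lehn, *Chern classes of tautological sheaves on Hilbert schemes of points on surfaces*, Invent. Math. 136 (1999).

[LLW] Y.-P. Lee, H.-W. Lin, C.-L. Wang, *Flops, motives, and invariance of quantum rings*, Ann. of Math. 172 (2010).

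[NY] H. Nuer, K. Yoshioka, *MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface*, Adv. Math. 372 (2020).
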